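\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the very sharp threshold for first order distinguishability of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Zhukovskii located the number of first order variables needed to tell two independent uniformly random graphs apart. They placed it within four consecutive values for a sentence chosen in advance, and within three for a sentence that may depend on the graphs. We derive both statements from two union bounds and one short second moment computation. The same argument narrows both ranges to at most two values.
\end{abstract}

\section{Introduction}
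\label{sc:intro}

A first order (FO) sentence {\it distinguishes} two graphs if it holds in exactly one of them. As usual, a sentence has {\it $k$ variables} if it uses at most $k$ variable names, each of which may be quantified many times. Let $G_n,G_n^1,G_n^2$ be independent uniformly random graphs on $[n]=\{1,\ldots,n\}$. We write {\it whp} for `with probability $1-o(1)$ as $n\to\infty$'.

By the 0-1 law~\cite{Fagin,Glebskii}, any fixed sentence whp takes the same value on $G_n^1$ and $G_n^2$. Benjamini and Zhukovskii~\cite{BZ} asked two questions about sentences that grow with $n$.
\begin{enumerate}
\item For a deterministic sentence $\varphi=\varphi(n)$, the probability ${\sf P}(G_n^1\models\varphi,\,G_n^2\not\models\varphi)$ has the form $p(1-p)\leq\frac14$. How many variables are needed to make it $\frac14-o(1)$?
\item How large is $D_n$, the least number of variables in a sentence that distinguishes $G_n^1$ from $G_n^2$?
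\end{enumerate}

The answers are expressed through
$$
L=\ln n\cdot\log_2 n,\qquad \kappa=\log_2\frac nL=\log_2 n-2\log_2\ln n+\log_2\ln 2 .
$$
If $k=\kappa+O(1)$ and $0<\theta\leq1$, then $k=(1+o(1))\log_2 n$ and $n2^{-k}=2^{\kappa-k}L$, so
\begin{equation}
n^{k+O(1)}=e^{(1+o(1))L},\qquad
2^{\binom k2}=e^{(1/2+o(1))L},\qquad
\left(1-\theta2^{-k}\right)^{n-O(k)}=e^{-(\theta2^{\kappa-k}+o(1))L}.
\label{eq:scale}
\end{equation}

We begin with the standard lower bound (see~\cite{BZ,KPSS,Libkin}). A graph satisfies the {\it extension axiom} $\varphi_j$ if, for all disjoint vertex sets $A,B$ with $|A|+|B|\leq j$, some vertex outside $A\cup B$ is adjacent to all of $A$ and to none of $B$.

\begin{claim}
\label{cl:ext}
Two graphs that satisfy $\varphi_j$ agree on all sentences with $j+1$ variables.
\end{claim}

\begin{proof}
We show by induction that a formula with $j+1$ variables has the same truth value in both graphs whenever the values of its free variables satisfy the same equalities and adjacencies. Atomic formulas and connectives are immediate. A formula $\exists x\,\chi$ has at most $j$ free variables. Hence any value of $x$ in one graph can be matched in the other: by the corresponding vertex if it repeats the value of a free variable, and by $\varphi_j$ otherwise.
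\end{proof}

When $n\geq j$, it is enough to check $\varphi_j$ for $|A|+|B|=j$. So, for $j=\kappa+O(1)$,
\begin{equation}
{\sf P}(G_n\not\models\varphi_j)\leq\binom nj2^j\left(1-2^{-j}\right)^{n-j}=e^{(1-2^{\kappa-j}+o(1))L}.
\label{eq:ext}
\end{equation}
For fixed $\varepsilon>0$ and $j=\lfloor\kappa-\varepsilon\rfloor$, this tends to $0$. Thus whp $G_n^1$ and $G_n^2$ agree on all sentences with $\lfloor\kappa-\varepsilon\rfloor+1$ variables, which gives the lower bounds in the following theorem.

\begin{theorem}
\label{th:main}
Fix $\varepsilon>0$, and let $h_-=\lfloor\kappa-\varepsilon\rfloor+2$ and $h_+=\lfloor\kappa+\varepsilon\rfloor+2$.
\begin{enumerate}
\item There is a sentence $\varphi=\varphi(n)$ with $h_+$ variables such that ${\sf P}(G_n^1\models\varphi,\,G_n^2\not\models\varphi)=\frac14-o(1)$. For sentences with fewer than $h_-$ variables, this probability is $o(1)$.
\item Whp $h_-\leq D_n\leq h_+$.
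\end{enumerate}
\end{theorem}

The main result of~\cite{BZ} is stated in terms of the unique real $j=\hat k\in[1,n]$ at which the middle expression in~\eqref{eq:ext} equals $1$. It says that the answer to the first question lies in $\{\lfloor\hat k\rfloor+1,\ldots,\lfloor\hat k\rfloor+4\}$, and that whp $D_n\in\{\lfloor\hat k\rfloor+1,\lfloor\hat k\rfloor+2,\lfloor\hat k\rfloor+3\}$. The exponent in~\eqref{eq:ext} changes sign at $\kappa+o(1)$, so $\hat k=\kappa+o(1)$. For $\varepsilon=\frac14$ and large $n$, we therefore have
$$
\lfloor\hat k\rfloor+1\leq h_-\leq h_+\leq\lfloor\hat k\rfloor+3,\qquad h_+-h_-\leq1 .
$$
Hence Theorem~\ref{th:main} contains both parts of~\cite[Theorem 1.1]{BZ}. It leaves at most two possible values, and only one when $\kappa$ stays bounded away from the integers.

\begin{remark}
Theorem~\ref{th:main} also holds with quantifier depth in place of the number of variables, which covers~\cite[Remark 1.1]{BZ}. Indeed, the sentences constructed below have depth $h_+$, and a sentence of depth $d$ can be rewritten with $d$ variables.
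\end{remark}

Before~\cite{BZ}, the work of Kim, Pikhurko, Spencer and Verbitsky~\cite{KPSS} gave the upper bound $\log_2n+O(\ln\ln n)$ for all $n$, and $\kappa+O(1)$ for infinitely many $n$. Hershko and Zhukovskii~\cite{HZ} later studied sparse random graphs. To our knowledge, the only previous proof of the threshold for all $n$ is the one in~\cite{BZ}.

We take three ideas from~\cite{BZ}. The first is to look for a set with an exceptional common neighborhood and to record the graph that it induces. The second is to gain a factor $\frac34$ in the exponent from two auxiliary vertices. The third is to enlarge a family of admissible induced graphs step by step. The simplification comes from the following changes.
\begin{itemize}
\item In~\cite{BZ}, the family is enlarged until an {\it expectation} reaches $\ln2$. Turning this into probability $\frac12$ takes a Poisson approximation, a mixing estimate, monotone families and the FKG inequality. We stop when the {\it probability} itself reaches $\frac12$, and need none of these tools.
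\item Our second moment can then ignore the induced graph. We also choose the auxiliary vertices before computing it. What remains is a bipartite version of the familiar computation for dominating sets (see~\cite{WG}). One convexity inequality handles it, in place of the three overlap analyses in~\cite{BZ}.
\item We quantify the two auxiliary vertices separately, so they share one variable.\footnote{This matters for the bound $\lfloor\hat k\rfloor+3$. The last line of~\cite[Section 3]{BZ} uses $\lceil\hat k+\log_23-2+o(1)\rceil=\lceil\hat k\rceil-1$. This fails when $\hat k$ is just below an integer, and the count there then gives $\lfloor\hat k\rfloor+4$. Theorem~\ref{th:main} confirms the stated bound for these $n$ too.}
\end{itemize}

Section~\ref{proof:1} proves the upper bound in part 1, and Section~\ref{proof:2} deduces the one in part 2 from the same two claims. Section~\ref{sc:other} contains complements that the proof does not use.

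\section{Proof of Theorem~\ref{th:main} part 1}
\label{proof:1}

We construct a list of sentences with $h_+$ variables such that each of them is unlikely (Section~\ref{sc:expectation}), while whp at least one of them holds (Section~\ref{sc:moment}). The disjunction of a suitable initial segment of the list then has probability close to $\frac12$ (Section~\ref{sc:half}).

We may assume that $\varepsilon\leq0.1$. Let $k=\lfloor\kappa+\varepsilon\rfloor=h_+-2$, so that $0.9<2^{-\varepsilon}\leq2^{\kappa-k}<2^{1-\varepsilon}$. Put $t=1$ if $2^{\kappa-k}\geq1.2$, and $t=2$ otherwise. In either case, the number $c:=(1-2^{-t})2^{\kappa-k}$ satisfies
\begin{equation}
0.6\leq c\leq2^{-\varepsilon}.
\label{eq:c}
\end{equation}
The union bound will need $c$ to stay above $\frac12$, and the second moment will need it to stay below $1$.

Let $N(S)$ be the set of common neighbors of a $k$-set $S$. A vertex $y\notin S$ {\it avoids} $S$ if it is adjacent to no vertex of $N(S)$. It {\it covers} $S$ if it is adjacent to every vertex of $N(S)\setminus\{y\}$. Call $S$ {\it special} if some vertex avoids it and, when $t=2$, some vertex covers it.

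For a graph $F$ on $[k]$, let $\psi_F$ say that some special set induces a copy of $F$. Explicitly, for $t=2$,
\begin{align*}
\psi_F=\exists x_1\ldots\exists x_k\,\Big[F(\bar x)\ &\wedge\ \exists y\,\big(y\notin\bar x\ \wedge\ \forall z\,(z\sim\bar x\to z\not\sim y)\big)\\
&\wedge\ \exists y\,\big(y\notin\bar x\ \wedge\ \forall z\,(z\sim\bar x\to(z\sim y\vee z=y))\big)\Big],
\end{align*}
and for $t=1$ the last conjunct is omitted. Here $F(\bar x)$ says that $x_1,\ldots,x_k$ are distinct and that $x_i\sim x_j$ exactly when $ij$ is an edge of $F$. We write $y\notin\bar x$ for $\bigwedge_i y\neq x_i$, and $z\sim\bar x$ for $\bigwedge_i z\sim x_i$. The sentence $\psi_F$ has $k+2=h_+$ variables and quantifier depth $h_+$. The same is true of any disjunction of these sentences.

\subsection{Expectation}
\label{sc:expectation}

\begin{claim}
\label{cl:rare}
We have $\delta:=\max_F{\sf P}(G_n\models\psi_F)=o(1)$.
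\end{claim}

\begin{proof}
Fix distinct vertices $x_1,\ldots,x_k$ forming a set $S$. Fix also a candidate $y_1\notin S$ to avoid $S$ and, if $t=2$, a candidate $y_2\notin S$ to cover $S$. Any further vertex $z$ rules out this choice if $z\in N(S)$ and either $z\sim y_1$, or $t=2$ and $z\not\sim y_2$. This has probability $(1-2^{-t})2^{-k}$, or the larger probability $2^{-k}$ if $t=2$ and $y_1=y_2$. These events, for different $z$, and the event $F(\bar x)$ depend on disjoint sets of vertex pairs, so they are independent. By the union bound, \eqref{eq:scale} and~\eqref{eq:c},
$$
\delta\leq n^{k+t}\,2^{-\binom k2}\left(1-(1-2^{-t})2^{-k}\right)^{n-k-t}=e^{(1/2-c+o(1))L}=o(1).\qedhere
$$
\end{proof}

\subsection{The second moment}
\label{sc:moment}

\begin{claim}
\label{cl:exists}
Whp $G_n$ has a special set, that is, $G_n\models\psi_F$ for some $F$.
\end{claim}

\begin{proof}
Expose all pairs containing the vertex $a=1$. Let $b$ be the first other vertex not adjacent to $a$ (it exists whp), and expose all pairs containing $b$. Split $[n]\setminus\{a,b\}$ into two parts: $U$ consists of the vertices that are not adjacent to $a$ and, if $t=2$, are adjacent to $b$, and $W$ consists of the rest. By Chebyshev's inequality, whp $|U|=2^{-t}n+O(n^{2/3})$, and so $|W|=(1-2^{-t}+o(1))n$. Condition on any such outcome. The edges between $U$ and $W$ are still independent, each present with probability $\frac12$.

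It suffices to find a $k$-set $S\subset U$ with no common neighbor in $W$. Indeed, in that case $N(S)\subset U\cup\{b\}$, so $a$ avoids $S$ and, if $t=2$, $b$ covers $S$.

Choose $k$ disjoint subsets of $U$ of size $m=\lfloor n/(5k)\rfloor$. A {\it transversal} consists of one vertex from each of them. Let $A_S$ be the event that the transversal $S$ has no common neighbor in $W$, and let $X$ count the events $A_S$ that occur. Then ${\sf P}(A_S)=(1-2^{-k})^{|W|}$. If $|S\cap T|=s$, then
$$
\frac{{\sf P}(A_S\cap A_T)}{{\sf P}(A_S){\sf P}(A_T)}
=\left(\frac{1-2\cdot2^{-k}+2^{s-2k}}{(1-2^{-k})^2}\right)^{|W|}
=\left(1+\frac{2^s-1}{(2^k-1)^2}\right)^{|W|}.
$$
By convexity, $2^s-1\leq\frac sk(2^k-1)$ for $0\leq s\leq k$. So this ratio is at most $\beta^s$, where
$$
\beta=\exp\left(\frac{|W|}{k(2^k-1)}\right)=\exp\left((c+o(1))\frac Lk\right)=n^{c+o(1)}.
$$
Two independent uniformly random transversals agree in each of the $k$ subsets independently with probability $1/m$. Averaging over $S$ and $T$ therefore gives
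$$
\frac{{\sf E}X^2}{({\sf E}X)^2}\leq\left(1-\frac1m+\frac\beta m\right)^k\leq e^{k\beta/m}=1+o(1),
$$
because $k\beta/m=n^{c-1+o(1)}\to0$ by~\eqref{eq:c}. Hence ${\sf P}(X>0)\geq({\sf E}X)^2/{\sf E}X^2=1-o(1)$.
\end{proof}

\subsection{Reaching probability $\frac12$}
\label{sc:half}

List the graphs on $[k]$ in any order as $F_1,\ldots,F_M$, and let
$$
p_i={\sf P}\left(G_n\models\psi_{F_1}\vee\ldots\vee\psi_{F_i}\right),\qquad p_0=0.
$$
We have $p_i-p_{i-1}\leq\delta$ for every $i$, and $p_M=1-o(1)$ by Claim~\ref{cl:exists}. So, for large $n$, there is a first $i$ with $p_i\geq\frac12$, and it satisfies $p_i\leq\frac12+\delta$. For $\varphi=\psi_{F_1}\vee\ldots\vee\psi_{F_i}$, Claim~\ref{cl:rare} gives
$$
{\sf P}(G_n^1\models\varphi,\,G_n^2\not\models\varphi)=p_i(1-p_i)\geq\frac14-\delta^2=\frac14-o(1).
$$
This proves part 1.\qed

\section{Proof of Theorem~\ref{th:main} part 2}
\label{proof:2}

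By Claim~\ref{cl:exists}, whp $G_n^1\models\psi_F$ for some $F$. Take the first such $F$ in the list. It depends only on $G_n^1$, so the conditional probability that $G_n^2\models\psi_F$ is at most $\delta=o(1)$. Thus whp $\psi_F$ distinguishes the two graphs, and $D_n\leq h_+$.\qed

\section{Other logics and the exact value}
\label{sc:other}

The induction in Claim~\ref{cl:ext} also passes through infinite conjunctions and disjunctions. Hence Theorem~\ref{th:main} remains true for infinitary logic with finitely many variables, as was observed in~\cite{BZ} for the bounds proved there.

When $\kappa$ is close to an integer, Theorem~\ref{th:main} leaves two candidates for $D_n$. The extension axioms decide between them.

\begin{claim}
Let $r$ be the least integer such that $\varphi_r$ fails in at least one of $G_n^1,G_n^2$. Then whp $D_n=r+1$.
\end{claim}

\begin{proof}
Let $k=\lfloor\kappa+0.1\rfloor$. Claim~\ref{cl:ext} gives $D_n\geq r+1$. Whp $r\geq k$ by~\eqref{eq:ext}, and $D_n\leq k+2$ by Theorem~\ref{th:main}. So only the case $r=k$ needs an argument. In that case, one of the graphs satisfies a sentence with $k+1$ variables of the following form, for some $F$ and some $I\subset[k]$: there are $x_1,\ldots,x_k$ with $F(\bar x)$ such that no other vertex is adjacent to exactly those $x_i$ with $i\in I$. By~\eqref{eq:scale}, each such sentence has probability at most
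$$
n^k2^{-\binom k2}\left(1-2^{-k}\right)^{n-k}=e^{(1/2-2^{\kappa-k}+o(1))L}=o(1).
$$
As in Section~\ref{proof:2}, the first such sentence that holds in one graph also holds in the other with probability $o(1)$. Hence ${\sf P}(r=k,\ D_n>k+1)=o(1)$.
\end{proof}

Our argument uses the independence of the two graphs. It does not address the harder problem, studied in~\cite{KPSS}, of distinguishing $G_n$ from every non-isomorphic graph at once.

\end{document}
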